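\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Par}[Thm]{}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\Smooth}{\mathbf{Smooth}}
\newcommand{\fn}[1]{[#1,\RR]}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\subs}{\subseteq}

\title{Riesz--Schwartz distributions and vector-valued integration\\ on iterated mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

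\begin{abstract}
We study natural distributions, the smooth linear functionals on a space of smooth functions, in the cartesian closed category of Fr\"olicher spaces. We prove that the theory of Schwartz and Waelbroeck holds on all \emph{iterated mapping spaces}. These are built from arbitrary manifolds by repeatedly forming spaces of smooth maps, keeping countably many components at each stage, and they need not be manifolds of any kind. On each such space the Dirac functionals generate all distributions, the space of smooth functions is reflexive, every smooth map into a convenient vector space can be integrated against every distribution, and the Fubini and kernel theorems hold. The Schwartz double-dualization monad restricts to a commutative monad on these spaces. We also show that restrictions are needed. The Fubini theorem fails on a compact subset of the plane, and Waelbroeck's theorem fails for mapping spaces whose domain has too many components.
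\end{abstract}

\section{Introduction}

This paper carries the basic theory of compactly supported distributions from manifolds to spaces of maps between manifolds, spaces of maps between those, and so on to all orders. We work in the cartesian closed category $\Smooth$ of Fr\"olicher's smooth spaces, one of the two running examples in the dissertation of Lucyshyn-Wright \cite{LW}. Sections \ref{sec:net}--\ref{sec:map} establish an approximation theorem for these spaces. Section \ref{sec:int} deduces the theory of integration, and Section \ref{sec:counter} shows where it stops.

\subsection*{Natural distributions}

For a smooth space $X$, write $\fn{X}$ for the linear space of smooth functions on $X$ and $DX=\fn{X}^*$ for its smooth dual. The elements of $DX$ are the \emph{natural distributions} on $X$, and $D$ underlies the Schwartz double-dualization monad $\DD$. If $X$ is a manifold, $DX$ is Schwartz's space of distributions of compact support. In that case $\fn{X}$ is reflexive, distributions obey Fubini's theorem, and $DX$ is the free complete linear space on $X$, by a theorem of Waelbroeck \cite{Wa}. Lawvere and Kock asked what becomes of the last two facts for a general object of a smooth cartesian closed category \cite{Ko83,Ko12}. Such categories are wanted above all for their mapping spaces, on which the functionals of the calculus of variations are defined \cite{Law}.

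Lucyshyn-Wright obtained a Fubini theorem and a universal property for a submonad of \emph{accessible} distributions, and showed that every distribution on $X$ is accessible when $\fn{X}$ is reflexive \cite[\S\S7.5--7.6]{LW}. A theorem of Butzmann \cite{Bu} supplies this reflexivity for convergence spaces. The case of smooth spaces was left undecided. There the closest result is due to Fr\"olicher and Kriegl. They construct the free convenient vector space $\lambda X$ inside $DX$, and prove that $\lambda X=DX$ for separable finite-dimensional manifolds \cite[\S5.1]{FK}, \cite[\S23]{KM}. Later work reaches infinite dimensions by changing the object of study: \cite{BET} uses $\lambda$ in place of $D$, \cite{DK} modifies the duality, and \cite{Pe}, which treats continuous maps, gives linear spaces additional structure. We keep $D$ as it stands.

\subsection*{Iterated mapping spaces}

The \emph{iterated mapping spaces} are obtained from manifolds by forming finite products, countable coproducts, retracts, and components of exponentials $Y^X$. We also admit diffeomorphism groups of compact manifolds, and similar spaces, as starting points (\ref{def:ims}). Our main result (\ref{thm:main}, \ref{cor:main}) is the following.
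\begin{quote}\itshape
Let $X$ and $Y$ be iterated mapping spaces, and let $Z=Y^X$. Then $DZ$ is the free convenient vector space on $Z$, and $\fn{Z}$ is reflexive. Every natural distribution on $Z$ is accessible, and satisfies the Fubini equation against every natural distribution on every smooth space.
\end{quote}
This covers loop spaces, $C^\infty(M,N)$ for arbitrary manifolds $M$ and $N$, spaces of maps from one loop space to another, and their analogues of every order. A kernel theorem follows, and $\DD$ restricts to a commutative monad on iterated mapping spaces (\ref{cor:monad}).

\subsection*{Limits of the theory}

On the whole of $\Smooth$, both questions of Lawvere and Kock have negative answers. The monad $\DD$ is not commutative, since Fubini's theorem fails on a compact subset of $\RR^2$ (\ref{thm:fan}). Further, the restriction to countably many components in the domain cannot be dropped from our main result. Waelbroeck's theorem is false for $\RR^\Gamma$ with $\Gamma=2^{2^\NN}$, and if ZFC is consistent it is unprovable in ZFC already for $\Gamma=2^\NN$ (\ref{thm:rect}).

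\subsection*{Method}

We approximate the identity operator on $\fn{Z}$ by operators that use finitely many point evaluations. For linear targets this is elementary, and it is akin to the bornological approximation property used in \cite[\S28]{KM}. The difficulty lies in nonlinear targets. If $O\subs\RR^k$ is open and $X$ is not compact, then $O^X$ is in general not open in $(\RR^k)^X$. It need not be locally contractible, and its smooth functions need not extend. No charts are available.

We use two substitutes. The first is a way of pushing a map $z$ towards a given map $g$, leaving it unchanged wherever it is already close to $g$. We show that smooth functionals do not detect this operation near the diagonal (\ref{lem:local}). The second is a sequence of partitions of unity, with a point $g$ attached to each member, such that the attached points converge in the appropriate sense (\ref{prop:select}). This is a smooth version of Normann's \emph{density with probabilistic selection} for continuous functionals of finite type \cite{No}, and it rests on countable families modelled on Schr\"oder's pseudobases \cite{Sch}. We have no control over the derivatives of these partitions. None is needed, because the resulting operators turn out to be locally \emph{equal} to the identity from some stage on (\ref{thm:glue}).

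\section{Preliminaries}

We fix terminology and recall the facts of convenient calculus that will be used.

\begin{Par}
A \emph{space} is a Fr\"olicher space \cite[\S23]{KM}. Maps and curves are smooth unless we say otherwise. Manifolds are finite-dimensional, Hausdorff, second countable and without boundary. Between manifolds, smoothness has its usual meaning, by Boman's theorem. The curves of a subset are the curves of the ambient space that it contains. A function $c:\RR\to Y^X$ is a curve if and only if $(t,s)\mapsto c(t)(\xi(s))$ is smooth on $\RR^2$ for every curve $\xi$ in $X$.

Two points lie in the same \emph{component} if some curve passes through both. A space is the coproduct of its components, so each component is a retract of it. The components of a product are the products of components.

The \emph{weak topology} on $X$ is the coarsest one that makes every map $F:X\to\RR$ continuous. The sets $\{F\neq0\}$ form a base for it, and all maps are weakly continuous. We call $X$ \emph{Hausdorff} if its weak topology is so.
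\end{Par}

\begin{Par}
A \emph{convenient vector space} is a separated, Mackey-complete locally convex space. A sequence $x_n$ converges to $x$ \emph{in the sense of Mackey} if $r_n(x_n-x)$ is bounded for some real numbers $r_n\to\infty$. It converges \emph{fast} if $n^k(x_n-x)$ is bounded for every $k$. A set is \emph{Mackey-closed} if it contains the Mackey limits of its sequences, and the \emph{Mackey closure} of a set is the smallest Mackey-closed set containing it.

We write $L(E,F)$ for the bounded linear maps, $E^*=L(E,\RR)$, and $[X,E]=E^X$. For $\mu\in DX$ we write $\int f\,d\mu=\mu(f)$. The Dirac map is $\delta:X\to DX$, and $\lambda X$ is the Mackey closure of the span of its image. The following are in \cite{KM}.
\begin{enumerate}
\item[(C1)] Convenient vector spaces are spaces, and a multilinear map between them is smooth if and only if it is bounded. The spaces $[X,E]$ and $L(E,F)\subs F^E$ are convenient. A subset of $\fn{X}$ is bounded if and only if its composite with each curve is bounded in $C^\infty(\RR)$. The derivatives $d^k:\fn{E}\to\fn{E^{k+1}}$ are bounded linear maps (\S\S3, 5, 23).
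\item[(C2)] A pointwise bounded subset of $L(E,F)$ is bounded (5.18).
\item[(C3)] The difference quotients of a curve on a bounded interval form a bounded set (\S1). If $x_n\to x$ fast, there is a curve $c$ with $c(1/n)=x_n$ and $c(0)=x$ (2.8).
\item[(C4)] Preimages of Mackey-closed sets under maps are Mackey-closed. The Mackey closure of a linear subspace is a linear subspace, and is convenient (\S\S2, 4).
\item[(C5)] For each convenient $E$, restriction along $\delta$ is an isomorphism $L(\lambda X,E)\to[X,E]$ of convenient vector spaces (23.6).
\end{enumerate}
\end{Par}

\begin{Def}
A space $X$ is \emph{Dirac-generated} if $\lambda X=DX$.
\end{Def}

\begin{Rem}\label{rem:free}
$X$ is Dirac-generated if and only if every map from $X$ to a convenient vector space extends uniquely to a bounded linear map on $DX$. One direction is (C5). For the other, extend $\delta:X\to\lambda X$ to $DX$. By uniqueness, the composite $DX\to\lambda X\subs DX$ is the identity.
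\end{Rem}

\begin{Lem}\label{lem:eventual}
Let $T_n$ and $T$ be bounded operators on $\fn{X}$. Suppose that for each $F\in\fn{X}$ and each curve $c$ there is a neighbourhood of $0$ on which $(T_nF)\circ c=(TF)\circ c$ for all large $n$. Then $T_n\to T$ in the sense of Mackey.
\end{Lem}
\begin{proof}
By translation and compactness, the equality holds on any given compact interval for all large $n$. Hence $n(T_n-T)F$ is bounded for each $F$, and (C2) applies.
\end{proof}

\section{Schwartz networks and selection of points}\label{sec:net}

An induction over mapping spaces must carry some countability property, and metrizability is soon lost. In this section we introduce a property that survives. It combines the idea of a countable pseudobase with the compactness condition that defines Grothendieck's Schwartz spaces. We then use it to select points.

\begin{Def}
Let $V$ be a convenient vector space.
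\begin{enumerate}
\item For nonempty absolutely convex sets $B'\subs B\subs V$, write $B'\Subset B$ if, for each $\varepsilon>0$, $B'$ is a finite union of sets $S$ with $S-S\subs\varepsilon B$.
\item A sequence of pairs $B_n'\Subset B_n$ is \emph{adapted} to $A\subs V$ if $A\subs B_n'$ for all $n$, and every sequence $(x_n)$ with $x_n\in B_n$ is bounded.
\item A \emph{Schwartz network} for $V$ is a countable set of pairs $B'\Subset B$ that contains a sequence adapted to each bounded subset of $V$.
\end{enumerate}
\end{Def}

The sets $B$ need be neither bounded nor absorbing. The relation $\Subset$ is preserved by finite intersections and by preimages under linear maps.

\begin{Lem}\label{lem:bound}
Let $V$ have a Schwartz network, let $\A\subs\fn{V}$ be bounded, and let $k\ge0$.
\begin{enumerate}
\item The functions $d^kf$ $(f\in\A)$ are uniformly bounded on each bounded subset of $V^{k+1}$.
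\item Given an adapted sequence $(B'_n,B_n)$, there is an $n$ such that, for all $i\le k$, the functions $d^if$ $(f\in\A)$ are uniformly bounded on $(3B_n)^{i+1}$.
\end{enumerate}
\end{Lem}
\begin{proof}
1. Let $(x_j)$ be a bounded sequence in $V$, and let $(C_n',C_n)$ be adapted to its range. Choose infinite sets $J_1\supseteq J_2\supseteq\cdots$ with $x_i-x_j\in2^{-n}C_n$ for $i,j\in J_n$, and then increasing indices $j_n\in J_n$. The sequence $2^n(x_{j_{n+1}}-x_{j_n})$ is bounded, so $x_{j_n}$ converges fast. Thus every bounded sequence in $V$, and hence in $V^{k+1}$, has a fast convergent subsequence. By (C3) this subsequence lies on a compact piece of a curve, and there $d^k\A$ is uniformly bounded by (C1).

2. Otherwise, for some $i\le k$ and infinitely many $n$, there are $f_n\in\A$ and $p_n\in(3B_n)^{i+1}$ with $|d^if_n(p_n)|\ge n$. The $p_n$ form a bounded set, contradicting 1.
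\end{proof}

\begin{Prop}\label{prop:net}\leavevmode
\begin{enumerate}
\item Finite-dimensional vector spaces have Schwartz networks.
\item Let $u_j:V\to V_j$ be countably many linear maps, such that $A\subs V$ is bounded if and only if every $u_j(A)$ is bounded. If each $V_j$ has a Schwartz network, then so does $V$.
\item If $V$ has a Schwartz network, then so does $\fn{V}$.
\end{enumerate}
\end{Prop}
\begin{proof}
1. Take the pairs $(B,B)$ with $B$ a ball of integer radius about $0$.

2. Take the finite intersections of preimages of the given pairs. If $(B'_{j,n},B_{j,n})_n$ is adapted to $u_j(A)$ for each $j$, then the pairs $\big(\bigcap_{j\le n}u_j^{-1}B'_{j,n},\ \bigcap_{j\le n}u_j^{-1}B_{j,n}\big)$ are adapted to $A$.

3. Let $\N$ be the network of $V$. For $B\subs V$ and integers $k\ge0$, $C\ge1$, put
\[
\langle B,k,C\rangle=\{f\in\fn{V} : |d^if|\le C\text{ on }B^{i+1}\text{ for all }i\le k\}.
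\]
We claim that $B'\Subset B$ implies $\langle B,k+1,C\rangle\Subset\langle B',k,C\rangle$. Given $\varepsilon>0$, choose a finite set $S\subs B'$ with $B'\subs S+\varepsilon B$. Let $f\in\langle B,k+1,C\rangle$ and $i\le k$. If two points of $B^{i+1}$ differ by an element of $\varepsilon B$ in each coordinate, then the values of $d^if$ at them differ by at most $(i+1)C\varepsilon$, by multilinearity and the mean value theorem. Divide $\langle B,k+1,C\rangle$ into finitely many classes, on each of which the finitely many numbers $d^if(p)$, with $p\in S^{i+1}$ and $i\le k$, vary by at most $C\varepsilon$. Two members of one class differ by an element of $(2k+3)\varepsilon\langle B',k,C\rangle$. This proves the claim.

As network for $\fn{V}$, take the finite intersections of these pairs, with $(B',B)\in\N$. Given a bounded set $\A\subs\fn{V}$, enumerate as $(B_i',B_i,k_i,C_i)$ all quadruples with $(B'_i,B_i)\in\N$ and $\A\subs\langle B_i,k_i+1,C_i\rangle$. By \ref{lem:bound}, for each bounded $A\subs V$ and each $k$ there is an $i$ with $A\subs B_i'$ and $k_i=k$. We show that the pairs
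\[
\bigcap_{i\le n}\langle B_i,k_i+1,C_i\rangle\ \Subset\ \bigcap_{i\le n}\langle B'_i,k_i,C_i\rangle
\]
are adapted to $\A$. Let $f_n$ lie in the right-hand set, and let $A$, $k$, $i$ be as above. Then $|d^kf_n|\le C_i$ on $A^{k+1}$ for $n\ge i$, and each of the remaining $d^kf_n$ is bounded there by \ref{lem:bound}. As $A$ and $k$ are arbitrary, the chain rule shows that $(f_n)$ is bounded along every curve.
\end{proof}

\begin{Def}
A space $X$ is \emph{countably covered} if there are countably many maps $q_i:P_i\to X$, each $P_i$ a convenient vector space with a Schwartz network, such that every curve in $X$ factors through some $q_i$.
\end{Def}

\begin{Cor}\label{cor:net}
If $X$ is countably covered, then $\fn{X}$ has a Schwartz network.
\end{Cor}
\begin{proof}
Apply \ref{prop:net} to the maps $q_i^*:\fn{X}\to\fn{P_i}$.
\end{proof}

\begin{Lem}\label{lem:pseudo}
Let $X$ be countably covered. There are weakly closed sets $S_1,S_2,\dots$ with the following property. For each curve $c$ and each weak neighbourhood $U$ of $c(0)$, some $S_j$ is contained in $U$ and contains $c(t)$ for all $t$ near $0$. In particular, the weak topology is separable and hereditarily Lindel\"of.
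\end{Lem}
\begin{proof}
It suffices to treat the neighbourhoods $U=\{|F-F(c(0))|\le\varepsilon\}$, which form a base at $c(0)$. These are closed, so we may find arbitrary sets and then take their closures. By taking images under the $q_i$, we may assume that $X$ is a convenient vector space with a Schwartz network $\N$.

For each $(B',B)\in\N$ and $m\ge1$, fix a finite subset of $B'$ whose translates of $\frac1mB$ cover $B'$. We use the countably many sets $a+\frac2mB$, with $a$ in this finite subset.

Let $A$ consist of $c(0)$ and the quotients $(c(t)-c(0))/t$ with $0<|t|\le1$. By (C3) and \ref{lem:bound}, there is $(B',B)\in\N$ with $A\subs B'$ and $|dF|\le C$ on $(3B)^2$, for some $C$. Take $m\ge4C/\varepsilon$, and take $a$ with $c(0)\in a+\frac1mB$. The convex set $a+\frac2mB\subs3B$ contains $c(t)$ for $|t|\le1/m$, and $F$ varies on it by at most $4C/m$.

The last assertion follows by considering constant curves, since every open set is then a union of some of the $S_j$.
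\end{proof}

\begin{Prop}\label{prop:select}
Let $Z$ be nonempty, Hausdorff and countably covered. Then there are a weakly continuous metric $\dist$ on $Z$, finite smooth partitions of unity $\Pi_n$ $(n\ge1)$, and points $g_{n,\chi}\in Z$ $(\chi\in\Pi_n)$, with the following properties.
\begin{enumerate}
\item For $\chi\in\Pi_n$, the set $\{\chi\ne0\}$ has diameter at most $1/n$.
\item Let $c$ be a curve, let $t_l\to0$ and $n_l\to\infty$, and let $\chi_l\in\Pi_{n_l}$ satisfy $\chi_l(c(t_l))\neq0$. Then $g_{n_l,\chi_l}\to c(0)$ in the weak topology.
\end{enumerate}
Moreover, $Z$ has cardinality at most $2^{\aleph_0}$.
\end{Prop}
\begin{proof}
Take the sets $S_j$ of \ref{lem:pseudo}. Each complement $Z\setminus S_j$ is Lindel\"of, and so is a countable union of sets $\{\iota\neq0\}$ with $\iota:Z\to[0,1]$ smooth. Enumerate all these functions as $\iota_1,\iota_2,\dots$, and put
\[
\dist(z,z')=\sum_i2^{-i}|\iota_i(z)-\iota_i(z')|.
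\]
Every $S_j$ is closed for $\dist$. If $z\neq z'$, then some $S_j$ contains $z$ but not $z'$. Hence $\dist$ is a metric, and $Z$ injects into $[0,1]^\NN$. We obtain $\Pi_n$ satisfying 1 by pulling back a fine partition of unity on a cube along $(\iota_1,\dots,\iota_r)$, with $r$ large.

For $\chi\in\Pi_n$, let $J$ be the set of $j\le n$ such that $S_j$ meets $\{\chi\ne0\}$. Let $m\in\{0,\dots,n\}$ be greatest such that $\bigcap\{S_j:j\in J,\ j\le m\}$ is nonempty, the empty intersection being $Z$. Choose $g_{n,\chi}$ in this intersection.

To prove 2, let $U$ be a weak neighbourhood of $z=c(0)$, and choose $S_k\subs U$ containing $c(t)$ for small $t$. Consider the set $J$ and the number $m$ belonging to $(n_l,\chi_l)$. For large $l$ we have $k\in J$. Also, $\{\chi_l\neq0\}$ lies in a ball about $z$ whose radius tends to $0$. For large $l$ it therefore misses each $S_j$ with $j\le k$ and $z\notin S_j$. Thus $z\in S_j$ for all $j\in J$ with $j\le k$. It follows that $m\ge k$, and so $g_{n_l,\chi_l}\in S_k\subs U$.
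\end{proof}

\section{The interpolation property}\label{sec:interp}

We now formulate the approximation property that is carried through the induction. After recording its formal closure properties, we prove that it passes from local to global.

\begin{Def}\leavevmode
\begin{enumerate}
\item An \emph{interpolation operator} on $X$ is an operator on $\fn{X}$ of the form $F\mapsto\sum_{i=1}^mF(x_i)\phi_i$, with $x_i\in X$ and $\phi_i\in\fn{X}$. We write $\I(X)$ for the Mackey closure of the set of these in $L(\fn{X},\fn{X})$. It is a linear subspace.
\item $X$ has the \emph{interpolation property} if $\I(X)$ contains the identity.
\item $X$ is \emph{tame} if it is Hausdorff, countably covered, and has the interpolation property.
\end{enumerate}
\end{Def}

\begin{Prop}\label{prop:dirac}
A space with the interpolation property is Dirac-generated.
\end{Prop}
\begin{proof}
For $\mu\in DX$, the bounded linear map $T\mapsto\mu\circ T$ sends interpolation operators into the span of the Dirac functionals. By (C4) it sends $\I(X)$ into $\lambda X$.
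\end{proof}

\begin{Lem}\label{lem:factor}
Let $Y$ have the interpolation property, let $p:Y\to X$ be a map, and let $S:\fn{Y}\to\fn{X}$ be bounded and linear. Then $Sp^*\in\I(X)$.
\end{Lem}
\begin{proof}
The bounded linear map $T\mapsto STp^*$ sends interpolation operators on $Y$ to interpolation operators on $X$. Apply (C4).
\end{proof}

\begin{Prop}\label{prop:closure}\leavevmode
\begin{enumerate}
\item Finite discrete spaces and the spaces $\RR^d$ are tame.
\item Retracts, finite products and countable coproducts of tame spaces are tame.
\item If $Y$ has the interpolation property, then so does the space $\fn{Y}$.
\end{enumerate}
\end{Prop}
\begin{proof}
In 1 and 2, the spaces are plainly Hausdorff, and they are countably covered by \ref{prop:net}. We verify the interpolation property.

1. The finite case is trivial. On $\RR^d$, take a test function $\phi$ of integral $1$ and put $T_sF(x)=\int F(x-sy)\phi(y)\,dy$. This is a curve of operators with $T_0=1$, so it suffices to show that $T_s\in\I(\RR^d)$ for $s>0$. Put $\phi_s=s^{-d}\phi(\cdot/s)$, and let $K(y)$ be the interpolation operator $F\mapsto F(y)\phi_s(\cdot-y)$. Since $K$ is smooth, its integral over $[-n,n]^d$ is a Mackey limit of Riemann sums, and so lies in $\I(\RR^d)$. These integrals converge to $T_s$ by \ref{lem:eventual}.

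2. If $r\circ i=1_X$ with $r:Y\to X$, then the identity on $\fn{X}$ is $i^*r^*$, and \ref{lem:factor} applies.

For $X=\coprod_jX_j$, multiplication by the characteristic function of $X_j$ is restriction followed by extension by zero, so it lies in $\I(X)$ by \ref{lem:factor}. The partial sums of these operators converge to the identity by \ref{lem:eventual}.

For $X\times Y$, send an operator $T$ on $\fn{X}$ to the operator on $\fn{X\times Y}$ that applies $T$ in the first variable. This assignment is linear and smooth, and it preserves the identity. It takes an interpolation operator to a finite sum of operators $f\mapsto\big((x,y)\mapsto\phi_i(x)f(x_i,y)\big)$, and these lie in $\I(X\times Y)$ by \ref{lem:factor}. Apply (C4).

3. Put $W=\fn{Y}$. By cartesian closedness, $T\mapsto T^*=(-)\circ T$ is a map from $L(W,W)$ to $L(\fn{W},\fn{W})$. An interpolation operator $T$ on $Y$ factors through some $\RR^m$, so $T^*\in\I(W)$ by 1 and \ref{lem:factor}. By (C4), the same holds for all $T\in\I(Y)$, and in particular for the identity.
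\end{proof}

\begin{Thm}\label{thm:glue}
Let $Z$ be Hausdorff and countably covered, and let $R:Z\times Z\to Z$ be a map with the following properties.
\begin{enumerate}
\item[(a)] For each $g\in Z$, the map $R(g,-)$ factors through a space with the interpolation property.
\item[(b)] For each $F\in\fn{Z}$ and all curves $a,c$ with $a(0)=c(0)$, we have $F(R(a(s),c(t)))=F(c(t))$ for all $(s,t)$ near $(0,0)$.
\end{enumerate}
Then $Z$ is tame.
\end{Thm}
\begin{proof}
We may assume that $Z$ is nonempty. With the data of \ref{prop:select}, define
\[
(T_nF)(z)=\sum_{\chi\in\Pi_n}\chi(z)\,F(R(g_{n,\chi},z)).
\]
By (a) and \ref{lem:factor}, $T_n\in\I(Z)$. It suffices to verify the hypothesis of \ref{lem:eventual} with $T=1$.

Suppose that it fails for $F$ and $c$, and put $z=c(0)$. Since each $\Pi_n$ sums to $1$, there are $t_l\to0$, $n_l\to\infty$ and $\chi_l\in\Pi_{n_l}$ such that
\[
\chi_l(c(t_l))\ne0\qquad\text{and}\qquad H_l(g_l)\ne0,
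\]
where $g_l=g_{n_l,\chi_l}$ and $H_l\in\fn{Z}$ is defined by
\[
H_l(g)=F(R(g,c(t_l)))-F(c(t_l)).
\]
By \ref{prop:select}, $g_l\to z$ weakly, and so also $\dist(g_l,z)\to0$. We shall construct a smooth function that contradicts this weak convergence.

Choose $\theta_l\in\Pi_l$ with $\theta_l(g_l)\ne0$, and put
\[
K_l=\frac{\theta_l\,H_l^2}{\theta_l(g_l)\,H_l(g_l)^2}\,.
\]
Then $K_l\ge0$ and $K_l(g_l)=1$. For any curve $a$, there is a neighbourhood of $0$ on which $K_l\circ a$ vanishes for all large $l$. If $a(0)\ne z$, this holds because $\theta_l$ vanishes outside the ball of radius $\dist(g_l,z)+1/l$ about $z$. If $a(0)=z$, it holds by (b), since $t_l\to0$.

In particular, there is an $l_0$ with $K_l(z)=0$ for $l\ge l_0$. The sum $K=\sum_{l\ge l_0}K_l$ is locally finite along every curve, and hence is smooth. But $K(z)=0$, while $K(g_l)\ge1$ for $l\ge l_0$. This is the required contradiction.
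\end{proof}

\section{Mapping spaces}\label{sec:map}

In this section we verify the hypotheses of \ref{thm:glue} for a component of a mapping space, and then carry out the induction. The targets are open subsets of linear spaces. Manifolds will be recovered as retracts of these.

\begin{Def}
A subset $O$ of a convenient vector space $V$ is \emph{Hilbert-open} if $O=u^{-1}(U)$ for some bounded linear map $u$ from $V$ to a separable Hilbert space $H$ and some open $U\subs H$.
\end{Def}

\begin{Par}\label{par:rho}
In this situation there is a smooth $1$-Lipschitz function $H\to[0,1]$ that is nonzero exactly on $U$. Indeed, write $U$ as a countable union of balls. For the $n$-th ball, take a nonnegative radial bump function that is nonzero exactly on it, scaled so that its derivatives of orders $0,\dots,n$ are bounded by $2^{-n}$. Then sum over $n\ge1$.

Let $\kappa:V\to[0,1]$ be the composite of this function with $u$, and write $\|v\|=\|u(v)\|$. Thus $O=\{\kappa\ne0\}$, and $\|v-y\|<\kappa(y)$ implies $v\in O$. Choose a smooth $\beta:\RR\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. We obtain a map
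\[
\rho:O\times V\to O,\qquad\rho(y,v)=y+\beta\big(\|v-y\|^2/\kappa(y)^2\big)(v-y),
\]
which satisfies
\begin{equation}\label{eq:rho}
\rho(y,v)=v\quad\text{whenever}\quad\|v-y\|<\kappa(y)/2.
\end{equation}
\end{Par}

\begin{Par}\label{par:data}
Until \ref{thm:step} we work with the following data.
\begin{enumerate}
\item For each $j$ in a countable set, tame spaces $X_j$ and $Y_j$, and a Hilbert-open subset $O_j$ of $V_j=\fn{Y_j}$.
\item A component $Z$ of $\prod_jO_j^{X_j}$.
\end{enumerate}
Put $X=\coprod_jX_j$ and $W=\prod_jV_j^{X_j}$. We regard elements of $Z\subs W$ as functions on $X$. In a formula involving a point of $X_j$, the symbols $\kappa$, $\rho$ and $\|\cdot\|$ are those belonging to $O_j$. Note that each curve in $X$ lies in a single $X_j$. Define
\[
R:Z\times W\to Z,\qquad R(g,w)(x)=\rho(g(x),w(x)).
\]
The values of $R$ do lie in $Z$, because $R(g,g)=g$ and $W$ is connected.
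\end{Par}

\begin{Lem}\label{lem:cover}
$Z$ is countably covered.
\end{Lem}
\begin{proof}
The linear space
\[
P=\prod_jV_j^{X_j\times\RR}=\Big[\coprod_jX_j\times\RR\times Y_j,\ \RR\Big]
\]
has a Schwartz network, by \ref{prop:closure} and \ref{cor:net}. We construct one map $q:P\to Z$ through which all curves factor. The idea is to follow a path at a speed that vanishes on the boundary of $O_j$.

Fix $z_0\in Z$. For $\gamma\in P$ and $x\in X_j$, put $\gamma_x(s)=z_0(x)+\gamma(x,s)-\gamma(x,0)$. Let $\tau_x$ solve the scalar equation
\begin{equation}\label{eq:ode}
\tau'=\kappa(\gamma_x(\tau)),\qquad\tau(0)=0.
\end{equation}
The right-hand side is bounded, so $\tau_x$ is defined for all time. It is positive at $\tau=0$, so by uniqueness the solution never reaches one of its zeros. Hence
\[
q(\gamma)(x):=\gamma_x(\tau_x(1))
\]
lies in $O_j$. When $\gamma$ and $x$ vary along curves, \eqref{eq:ode} is a smooth family of ordinary differential equations with two real parameters. So $q$ is a map into $\prod_jO_j^{X_j}$. It lands in $Z$, because $q(0)=z_0$ and $P$ is connected.

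Let $c$ be a curve in $Z$. There is a map $h:\RR^2\to Z$ with $h(r,t)=z_0$ for $t\le0$ and $h(r,t)=c(r)$ for $t\ge1$: travel from $z_0$ to $c(0)$, and then along $c$ to $c(r)$, pausing at the ends of each stage. Put
\[
\tau(r,x,t)=\int_0^t\kappa(h(r,t')(x))\,dt'.
\]
For fixed $r$ and $x$, the integrand is positive, and it is constant for $t'\le0$ and for $t'\ge1$. So $\tau(r,x,-)$ is a diffeomorphism of $\RR$. By the inverse function theorem, applied with $x$ varying along a curve, the inverse is smooth in all variables jointly. The formula
\[
\gamma^r(x,\tau(r,x,t))=h(r,t)(x)
\]
therefore defines a curve $r\mapsto\gamma^r$ in $P$. We have $\gamma^r(x,0)=z_0(x)$, and $\tau(r,x,-)$ solves \eqref{eq:ode} for $\gamma^r$. Hence $q(\gamma^r)=h(r,1)=c(r)$.
\end{proof}

\begin{Lem}\label{lem:local}
Let $F\in\fn{Z}$, and let $a,c$ be curves in $Z$ with $a(0)=c(0)$. Then $F(R(a(s),c(t)))=F(c(t))$ for all $(s,t)$ near $(0,0)$.
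\end{Lem}
\begin{proof}
Put $G(s,t)=F(R(a(s),c(t)))$. We first show that $\partial_1G$ vanishes near $(0,0)$.

Suppose instead that $\partial_1G(s_n,t_n)\ne0$ with $(s_n,t_n)\to(0,0)$. After passing to a subsequence, (C3) gives a smooth $\theta:\RR\to\RR$ with $\theta(1/n)=t_n$ and $\theta(0)=0$. Choose a \emph{continuous} function $\sigma:\RR\to\RR$, smooth away from $0$, with
\[
\sigma(0)=0,\qquad\sigma(1/n)=s_n,\qquad\sigma'(1/n)=n/\partial_1G(s_n,t_n).
\]
For this, add bump functions with disjoint supports around the points $1/n$, the $n$-th having the prescribed value and slope and being bounded by $|s_n|+1/n$.

Although $\sigma$ need not be smooth, we claim that
\[
b(r)=R\big(a(\sigma(r)),c(\theta(r))\big)
\]
is a curve in $Z$. Let $\xi$ be a curve in $X$. We must show that $b(r)(\xi(v))$ is smooth in $(r,v)$, and this is clear where $r\neq0$. Put $y=a(\sigma(r))(\xi(v))$ and $y'=c(\theta(r))(\xi(v))$. Both $\|y'-y\|$ and $\kappa(y)$ are continuous in $(r,v)$. When $r=0$, the first vanishes and the second is positive. By \eqref{eq:rho}, on a neighbourhood of the line $r=0$ we have $b(r)(\xi(v))=y'$, which is smooth. This proves the claim.

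Thus $F\circ b$ is smooth. But $(F\circ b)'(1/n)=n+\partial_2G(s_n,t_n)\,\theta'(1/n)$ is unbounded, a contradiction.

It follows that $F(R(a(s),c(t)))=F(R(c(0),c(t)))$ for small $s$ and $t$. Applying this with $c$ in place of $a$ and with $s=t$ shows that the right-hand side equals $F(R(c(t),c(t)))=F(c(t))$ for small $t$.
\end{proof}

\begin{Thm}\label{thm:step}
Given data as in \ref{par:data}, the space $Z$ is tame.
\end{Thm}
\begin{proof}
$Z$ is Hausdorff, being a subspace of $W$, and it is countably covered by \ref{lem:cover}. The space $W=\fn{\coprod_jX_j\times Y_j}$ has the interpolation property by \ref{prop:closure}. So the restriction of $R$ to $Z\times Z$ satisfies \ref{thm:glue}(a). It satisfies (b) by \ref{lem:local}.
\end{proof}

\begin{Def}\label{def:ims}
The class $\M$ of \emph{iterated mapping spaces} is the smallest class of spaces with the following properties.
\begin{enumerate}
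\item $\M$ contains all manifolds. If $M$ and $N$ are manifolds with $M$ compact, it contains each subset of $N^M$ that is open in the $C^r$ topology for some finite $r$.
\item $\M$ is closed under finite products, countable coproducts and retracts.
\item If $X,Y\in\M$, then every component of $Y^X$ lies in $\M$.
\end{enumerate}
\end{Def}

\begin{Exa}
For compact $M$, the spaces of all maps, of immersions, and of embeddings of $M$ in $N$ lie in $\M$, as does the diffeomorphism group of $M$. For arbitrary $M$, so does any countable union of smooth homotopy classes of maps $M\to N$. If $X\in\M$ then $\fn{X}\in\M$, since it is connected. Thus $\M$ contains the spaces of real-valued smooth functionals of every finite type over any of its members.
\end{Exa}

\begin{Thm}\label{thm:tame}
Every iterated mapping space is tame.
\end{Thm}
\begin{proof}
Call a space \emph{elementary} if it is a connected retract of a product $\prod_jO_j^{X_j}$ as in \ref{par:data}. Such a space is a retract of one component of the product, and so is tame by \ref{thm:step} and \ref{prop:closure}. Let $\M'$ be the class of countable coproducts of elementary spaces. Its members are tame, and we show that $\M'$ has the three properties in \ref{def:ims}.

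Countable products of elementary spaces are elementary. Each component of a retract is a retract of the component containing it, and distinct components of the retract lie in distinct components. Property 2 follows.

For 3, first let $Y$ be elementary and $X$ tame. Then $Y^X$ is a retract of some $\prod_jO_j^{X_j\times X}$, so its components are elementary. Now let $X,Y\in\M'$ have components $X_i$ and $Y_l$. Then $Y^X=\prod_i\coprod_lY_l^{X_i}$. Each component of this space is a countable product of components of spaces $Y_l^{X_i}$, and so is elementary.

For 1, note that a Hilbert-open set $O\subs\fn{Y}$ is a countable union of convex sets. Hence $O=O^1$ lies in $\M'$ whenever $Y$ is tame. Embed a manifold $N$ in $\RR^k=\fn{\{1,\dots,k\}}$, and take a tubular neighbourhood $T$ with retraction $\pi:T\to N$. Then $T$ is Hilbert-open, so $N\in\M'$. In particular, manifolds are tame.

Finally, let $M$ be compact and let $A\subs N^M$ be $C^r$-open. Then $A$ is a retract of
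\[
O=\{f:M\to\RR^k\ :\ f(M)\subs T,\ \pi\circ f\in A\}\ \subs\ \fn{M\times\{1,\dots,k\}}.
\]
This set is $C^r$-open, and hence open for a Sobolev norm of order greater than $r+\frac12\dim M$. So it is Hilbert-open, and $A\in\M'$.
\end{proof}

\section{Vector-valued integration and the Fubini theorem}\label{sec:int}

An exponential of iterated mapping spaces may have uncountably many components. We deal with this by the classical argument of Mackey and Ulam, and then draw the consequences for integration.

\begin{Lem}\label{lem:ulam}
If $Z$ has at most $2^{\aleph_0}$ components, each Dirac-generated, then $Z$ is Dirac-generated.
\end{Lem}
\begin{proof}
Label the components by distinct points of $[0,1]$, and fix $\mu\in DZ$. Call $A\subs[0,1]$ \emph{null} if $\mu$ kills every function supported on the components labelled by $A$. Finite unions of null sets are null.

Each $t\in[0,1]$ has a null punctured neighbourhood. Otherwise there are functions $F_n$, supported over $\{s:0<|s-t|<1/n\}$, with $\mu(F_n)=n$. Only finitely many of them are nonzero on any given curve, so they form a bounded set, which is impossible.

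By compactness, the complement of some finite set is null. Thus $\mu$ is a finite sum of images of distributions on components, and these lie in $\lambda Z$ by (C4).
\end{proof}

\begin{Thm}\label{thm:main}
Let $Z$ be a space with at most $2^{\aleph_0}$ components, each an iterated mapping space. Then $Z$ is Dirac-generated. This applies to $Z=Y^X$ for all $X,Y\in\M$, and in particular to every $Z\in\M$.
\end{Thm}
\begin{proof}
The first assertion follows from \ref{thm:tame}, \ref{prop:dirac} and \ref{lem:ulam}. For the second, $X$ has a countable weakly dense subset by \ref{lem:pseudo}. The space $Y$ is Hausdorff and has at most $2^{\aleph_0}$ points by \ref{prop:select}. A map $X\to Y$ is determined by its values on a weakly dense set, so $Y^X$ has at most $2^{\aleph_0}$ points.
\end{proof}

\begin{Cor}\label{cor:main}
Let $Z$ and $Z'$ be as in \ref{thm:main}, and let $E$ be a convenient vector space.
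\begin{enumerate}
\item Restriction along $\delta$ is an isomorphism $L(DZ,E)\to[Z,E]$. Write $\int f\,d\mu$ for the value at $\mu$ of the linear extension of $f:Z\to E$. This is a Pettis-type integral: $\varphi(\int f\,d\mu)=\int\varphi\circ f\,d\mu$ for all $\varphi\in E^*$.
\item $\fn{Z}$ is reflexive, and every natural distribution on $Z$ is accessible.
\item For $\mu\in DZ$, $\nu\in DZ'$ and $f:Z\times Z'\to E$,
\begin{equation}\label{eq:fub}
\int_y\int_xf(x,y)\,d\mu\,d\nu=\int_x\int_yf(x,y)\,d\nu\,d\mu.
\end{equation}
When $E=\RR$, this holds for an arbitrary space $Z'$.
\item There is a bounded bilinear map $\otimes:DZ\times DZ'\to D(Z\times Z')$ with $\delta_x\otimes\delta_y=\delta_{(x,y)}$, through which every bounded bilinear map $DZ\times DZ'\to E$ factors by a unique bounded linear map.
\end{enumerate}
\end{Cor}
\begin{proof}
By \ref{thm:main} and (C4), bounded linear maps on $DZ$ are equal if they agree on Dirac functionals.

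1. The isomorphism is (C5). The two sides of the stated equation agree when $\mu=\delta_x$.

2. A functional $\Phi\in(DZ)^*$ agrees on Dirac functionals with $\mu\mapsto\mu(\Phi\circ\delta)$. So the canonical map $\fn{Z}\to(DZ)^*$ has the bounded inverse $\Phi\mapsto\Phi\circ\delta$. Accessibility follows from \cite[7.5.6, 7.5.7]{LW}, whose proofs treat one space at a time.

3. Both sides are bounded and linear in $\mu$, and they agree when $\mu=\delta_x$. For $E=\RR$ the integrals are defined on every space.

4. Theorem \ref{thm:main} applies to $Z\times Z'$. Hence, naturally in $E$,
\[
L(D(Z\times Z'),E)\cong[Z\times Z',E]\cong[Z,[Z',E]]\cong L(DZ,L(DZ',E)).\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:monad}
The monad $\DD$ restricts to a commutative monad on the full subcategory $\M$ of $\Smooth$.
\end{Cor}
\begin{proof}
If $X\in\M$, then $\fn{\fn{X}}\in\M$, and $DX$ is a retract of this space by $F\mapsto dF(0)$. So $DX\in\M$. Commutativity is the scalar case of \eqref{eq:fub}; see \cite[\S7.6]{LW}.
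\end{proof}

\begin{Exa}
Let $G$ be the diffeomorphism group of a compact manifold, or the group $K^X$ with $K$ a Lie group and $X\in\M$. Pushing $\mu\otimes\nu$ forward along the multiplication makes $DG$ an algebra. For convenient $E$, smooth homomorphisms from $G$ to the monoid $L(E,E)$ correspond bijectively to bounded unital algebra homomorphisms $DG\to L(E,E)$. Indeed, by \ref{cor:main} all the required identities may be checked on Dirac functionals.
\end{Exa}

\section{Failure of the Fubini and Waelbroeck theorems}\label{sec:counter}

We first observe that reflexivity, the sufficient condition used in \cite{LW}, is also necessary for the Fubini theorem. We then give two counterexamples. The first uses iterated limits in the manner of Arens \cite{Ar}.

\begin{Prop}
For a space $X$, the linear space $\fn{X}$ is reflexive if and only if \eqref{eq:fub} holds for all spaces $Y$, all $\mu\in DX$, all $\nu\in DY$ and all $f:X\times Y\to\RR$.
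\end{Prop}
\begin{proof}
Suppose that $\fn{X}$ is reflexive. As a function of $\mu$, the left side of \eqref{eq:fub} lies in $(DX)^*$, and so equals $\mu(\phi)$ for some $\phi\in\fn{X}$. Taking $\mu=\delta_x$ gives $\phi(x)=\int_yf(x,y)\,d\nu$, as required.

Conversely, let $\Phi\in(DX)^*$. Take $Y=\fn{X}$, let $f$ be evaluation, and define $\nu(F)=\Phi(dF(0))$. Then \eqref{eq:fub} reads $\Phi(\mu)=\mu(\Phi\circ\delta)$.
\end{proof}

\begin{Thm}\label{thm:fan}
Let $\Lambda=\{0\}\cup\{1/n:n\ge1\}$, and let $X$ be the compact subset $\{(t,at):|t|\le1,\ a\in\Lambda\}$ of $\RR^2$. There are $\mu\in DX$ and $f:X\times X\to\RR$ for which \eqref{eq:fub} fails with $\nu=\mu$. Hence the monad $\DD$ on $\Smooth$ is not commutative.
\end{Thm}
\begin{proof}
Let $\partial_n\in DX$ be the derivative at the origin along the segment $t\mapsto(t,t/n)$. Fix smooth functions $\psi_k$ with disjoint supports and $\|\psi_k\|_{C^k}\le2^{-k}$, such that $\psi_k(1/k)=0$ and $\psi_k'(1/k)=\varepsilon_k>0$. For any positive integers $n_k$, the sum $c=\sum_k\psi_k\cdot(1,1/n_k)$ is a curve in $X$. So for $F\in\fn{X}$, the numbers $(F\circ c)'(1/k)=\varepsilon_k\,\partial_{n_k}F$ are bounded. As the $n_k$ are arbitrary, $(\partial_nF)_n$ is bounded. By (C2), the limit $\mu(F)=\lim_n\partial_nF$ along a fixed nonprincipal ultrafilter defines an element of $DX$.

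Put $f((s,as),(t,bt))=st$ if $a>b$, and $0$ otherwise. To see that $f$ is smooth, let $(x,y)$ be a curve in $X$, and let $K$ be the closed set where $x$ and all its derivatives vanish. Off $K$, the zeros of $x$ have finite order, so the bounded quotient $y/x$ extends continuously across them. It takes values in $\Lambda$, and hence is locally constant off $K$.

Along a pair of such curves, $f$ therefore has the form $eh$. Here $h=x_1x_2$ vanishes to infinite order on $K_1\cup K_2$, and $e$ takes values in $\{0,1\}$ and is locally constant off $K_1\cup K_2$. At each point $r_0$ of $K_1\cup K_2$ we have $h^{(k)}(r)=o(r-r_0)$. So $eh^{(k)}$ is everywhere differentiable with derivative $eh^{(k+1)}$, and $f$ is smooth.

Applying $\partial_m$ to $f$ in the first variable and $\partial_n$ in the second gives $1$ if $m<n$ and $0$ otherwise. The two iterated integrals are the two iterated limits of these numbers, namely $0$ and $1$.
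\end{proof}

\begin{Thm}\label{thm:rect}
Let $\Gamma$ be an infinite discrete space. If $\RR^\Gamma$ is Dirac-generated, then every subset of $\Gamma\times\Gamma$ lies in the $\sigma$-algebra $\Sigma$ generated by the rectangles $A\times B$ with $A,B\subs\Gamma$. Consequently:
\begin{enumerate}
\item for $\Gamma=2^{2^\NN}$, the space $\RR^\Gamma$ is not Dirac-generated;
\item for $\Gamma=2^\NN$, it is consistent relative to ZFC that $\RR^\Gamma$ is not Dirac-generated.
\end{enumerate}
\end{Thm}
\begin{proof}
Write $x_\alpha$ for the coordinate functions on $Z=\RR^\Gamma$ and $e_\alpha$ for the unit vectors. For a bounded set $\A\subs\fn{Z}$, there are only finitely many pairs $(\alpha,\beta)$ such that $d^2F(0)(e_\alpha,e_\beta)\ne0$ for some $F\in\A$. Otherwise, by symmetry, there would be such pairs $(\alpha_n,\beta_n)$ with the $\alpha_n$ distinct. The sequences $(e_{\beta_n})$ and $(r_ne_{\alpha_n})$ are bounded for arbitrary real $r_n$, and this would contradict the boundedness of these Hessians.

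Hence each symmetric set $S\subs\Gamma\times\Gamma$ determines a natural distribution
\[
\mu_S(F)=\tfrac12\sum_{(\alpha,\beta)\in S}d^2F(0)(e_\alpha,e_\beta).
\]
Consider those $\mu\in DZ$ for which $(\alpha,\beta)\mapsto\mu(x_\alpha x_\beta)$ is $\Sigma$-measurable. They form a Mackey-closed linear subspace containing the Dirac functionals, and hence containing $\lambda Z$. For $\mu=\mu_S$, this function is the characteristic function of $S$. So if $\lambda Z=DZ$, every symmetric set lies in $\Sigma$. Splitting $\Gamma$ into two copies of itself, we see that every subset of $\Gamma\times\Gamma$ is isomorphic to an off-diagonal block of a symmetric set, and so lies in $\Sigma$ too.

Every exponential $2^Y$ is discrete, so $2^\NN$ and $2^{2^\NN}$ have their set-theoretic cardinalities. A set in $\Sigma$ is generated by countably many rectangles, and so has at most $2^{\aleph_0}$ distinct vertical sections. Hence the diagonal is not in $\Sigma$ when $|\Gamma|>2^{\aleph_0}$, which proves 1. Kunen \cite{Ku} showed it to be consistent with ZFC that some subset of $2^\NN\times2^\NN$ lies outside $\Sigma$; see also \cite{BBM}. This proves 2.
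\end{proof}

\begin{Rem}
By \ref{thm:rect} and \ref{rem:free}, Waelbroeck's theorem cannot hold throughout any class of spaces that contains the manifolds and is closed under all exponentials. This is why \ref{def:ims} keeps countably many components at each stage. We have not determined whether the weaker conclusions of \ref{cor:main}, namely reflexivity and the scalar Fubini theorem, survive when that restriction is dropped.
\end{Rem}

\end{document}
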